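\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\title{A Short Route to a Small Leading Constant for Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bound $t$ on the rank of $n\times n$ matrix multiplication gives, by recursion, an algorithm that multiplies $n^k\times n^k$ matrices in $O(n^2\cdot t^k)$ operations. Alman and Yu lowered the leading constant from $n^2$ to $2^{O((\log n)^{2/3+\varepsilon})}$ for $k\ge(\log n)^{\varepsilon}$. Their proof runs the Coppersmith--Winograd laser method with growing parameters.

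We give a short elementary proof, and it yields a better bound. If $\log_n t\ge 2+\delta$, the leading constant is $O_\delta(\log^2 n)$ as soon as $k$ exceeds a constant depending on $\delta$. The original proof also relies on such a gap above exponent $2$, and the recently announced bound $\omega>2$ makes the gap automatic. With no gap at all, we obtain the constant of Alman and Yu for larger $k$.

The proof consists of one identity with coefficients $\pm1$, a count of letters in words, and a greedy choice. It works over every field, and uses no progression-free sets, hashing, border rank, field extensions or asymptotic sum inequality.
\end{abstract}

\section{Introduction}

Fast matrix multiplication began with Strassen's discovery~\cite{Str69} that seven products suffice for $2\times2$ matrices. The same recursion turns any bound $R(\langle n,n,n\rangle)\le t$ on the rank of $n\times n$ matrix multiplication into an algorithm with exponent $\log_n t$. Writing $T(M)$ for the number of field operations needed to multiply two $M\times M$ matrices, it gives
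\[
T(n^k)\le O(n^2)\cdot t^k .
\]
Only $t^k$ of these operations are the products at the bottom of the recursion. The factor $n^2$ pays for forming linear combinations. This factor matters because the identities with the best exponents have enormous $n$.

Lupanov's method~\cite{Lup56} saves a logarithmic factor on such linear combinations, and changes of basis help for particular small identities~\cite{KS20,BS19}. Alman and Yu~\cite{AY24} obtained a far larger saving for general identities, bringing the leading constant down to $2^{O((\log n)^{2/3+\varepsilon})}$. They observed that the linear combinations at one level of the recursion form a single rectangular product, of shape $t\times n^2\times N$ with $N$ very large.

Almost all of their work goes into computing that product. They apply the laser method~\cite{CW90,HP98} to a Coppersmith--Winograd tensor of growing size, using progression-free sets and hashing to extract a direct sum of matrix products. They then convert border rank to rank with roots of unity, pass to an extension field if needed, and exploit the direct sum by a recursion in two phases. We know of no other proof of their theorem.

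Other rectangular algorithms do not directly replace this step. Coppersmith's algorithm~\cite{Cop82} has polylogarithmic overhead, and Lee~\cite{Lee26} has removed the overhead from its rank bound. Both need the smallest dimension to be at most about the $0.172$ power of the other two, whereas here $n^2\ge t^{2/3}$ for every useful identity. Lotti and Romani~\cite{LR83} handle the shape $m\times m\times m^K$, but with overhead $m^{O(1/\log K)}$. The recent bounds of Uzna\'nski~\cite{Uzn26} and of Amanov, van den Berg and Zuiddam~\cite{ABZ26} give the optimal exponent for the shapes we need. They leave an unspecified factor $n^{o(1)}$, and that factor is the very quantity to be bounded here.

In this paper we keep the reduction of Alman and Yu and replace everything after it by a direct construction.

\section{Our Results}\label{sec:results}

\subsection{A Bound for Every Rank Identity}

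Logarithms are to base $2$. Our main theorem has a free parameter $c$. It involves the quantity
\[
\theta(c)=\frac{c+\log c}{c-4},
\]
which tends to $1$ as $c$ grows.

\begin{theorem}\label{thm:main}
Let $c\ge5$ and $n\ge2$ be integers, and suppose that $R(\langle n,n,n\rangle)\le t$ over a field $\F$. Then for every integer $k\ge 8^c$,
\[
T(n^k)\le O(8^c\log^2 n)\cdot\bigl(t+4^{c^2}n^{2\theta(c)}\bigr)\cdot t^{k-1},
\]
where the implied constant is absolute.
\end{theorem}

Two choices of $c$ are of interest.

\begin{corollary}\label{cor:main}
Let $n\ge2$ and suppose that $R(\langle n,n,n\rangle)\le t$ over any field.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is an integer $K$, depending only on $\delta$, such that if $t\ge n^{2+\delta}$ then
\[
T(n^k)\le K\log^2 n\cdot t^k\qquad\text{for all }k\ge K.
\]
\item[(ii)] With no assumption on $t$, for every fixed $\varepsilon>0$,
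\[
T(n^k)\le 2^{O((\log n)^{2/3+\varepsilon})}\cdot t^k\qquad\text{for all }k\ge 8^{\max\{5,\lceil(\log n)^{1/3}\rceil\}}.
\]
\end{enumerate}
\end{corollary}

The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} use only the textbook facts in Section~\ref{sec:prelim}.

\subsection{Recovering the Theorem of Alman and Yu}\label{sec:recover}

The main result of~\cite{AY24} is the following.

\begin{theorem}[{\cite[Theorem 6.3]{AY24}}]\label{thm:AY}
Fix a field and a small $\varepsilon>0$. If $R(\langle n,n,n\rangle)\le t$ and $k\ge\Omega((\log n)^\varepsilon)$, then
\[
T(n^k)\le n^{O(1/(\log n)^{1/3-\varepsilon})}\cdot t^k .
\]
\end{theorem}

Corollary~\ref{cor:main}(i) improves both the leading constant and the range of $k$. Two points about this comparison need to be made explicit.

\paragraph{The Gap Above Exponent 2.} Part (i) asks for $\log_n t$ to be bounded away from $2$. The proof in~\cite{AY24} needs a gap as well, although the statement does not mention one. Its Lemma~6.5 compares three products of multinomial coefficients, treating $\frac12\log_n t-1$ as a fixed positive number while $k$ grows. For fixed $k$, the comparison reverses as this number tends to $0$.

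To cover every $t$ in Theorem~\ref{thm:AY}, we quote the following lower bound. Let $\omega=\inf_{n\ge2}\log_n R(\langle n,n,n\rangle)$. Then
\begin{equation}\label{eq:omega}
\omega>2\quad\text{over every field.}
\end{equation}
OpenAI~\cite{Ope26} has announced that $\omega=9/4$. Vassilevska Williams~\cite[Corollary~2]{VW26} used that argument to bound the dual exponent by $1/2$ over every field. This implies~\eqref{eq:omega}, since $\omega=2$ would make the dual exponent $1$. (We follow the account in~\cite[Section~1]{Lee26} and have not checked these two preprints.) The only use of~\eqref{eq:omega} is to say that the hypothesis of (i) always holds, with $\delta=\omega-2$. It plays no part in the algorithm or its analysis.

\paragraph{Other Matrix Sizes.} The summary statement~\cite[Theorem~2.1]{AY24} is phrased for all sizes $M>n$. The proof given there treats $M=n^k$ with $k\ge\Omega((\log n)^\varepsilon)$, as in Theorem~\ref{thm:AY}, and padding to a power of $n$ can cost a factor of nearly $t$. We do not obtain the explicit constant for the remaining sizes either. For them, Section~\ref{sec:apps} proves a leading constant of $n^{o(1)}$, without a rate.

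\section{Technique Overview}

\subsection{From Square to Rectangular Products}

The recursive algorithm applies Kronecker powers of three fixed matrices, of sizes $t\times n^2$ and $n^2\times t$. Each level applies one of them to a large number $N$ of vectors, and so is a rectangular matrix product. This view is due to Alman~\cite{Alm21} for Kronecker powers in general, and to Alman and Yu~\cite{AY24} in the present setting. The task is to compute these products with few operations per entry of the $t\times N$ matrix involved.

\subsection{A Direct Algorithm for the Rectangular Product}

\paragraph{As Many Outputs as Products.} We start from a small variant of Sch\"onhage's identity for an outer product together with an inner product~\cite{Sch81}. Read in a different direction, that identity computes a matrix--vector product together with a scalar multiple of a second vector. We also keep some of its auxiliary products as outputs, so that the numbers of outputs and products are equal. In a Kronecker power, outputs are indexed by words, and those with the expected letter counts make up an inverse logarithmic fraction of the total. If each of these is a different entry of the desired product, very little work is wasted. This plan goes back to Coppersmith~\cite{Cop82}.

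\paragraph{Counting Letters Instead of Interpolating.} The identity has error terms, which would normally be removed by a border rank argument. They vanish by themselves once the letter counts are fixed. Alman and Vassilevska Williams~\cite[Section~2.3]{AV26} and Lee~\cite[Lemma~5.1]{Lee26} have already avoided interpolation for Sch\"onhage's identities in this way.

\paragraph{A Greedy Choice Instead of Hashing.} We are left with many matrix--vector products whose inputs overlap. The laser method would separate them completely, into a direct sum. We need less: all our products use the \emph{same} matrix, so only the vectors must be separated. The inner dimension $n^2$ is much smaller than $t$, so each vector needs only a small part of the space available to it. A greedy argument, like Gilbert's for codes~\cite{Gil52}, finds disjoint parts. One Kronecker power then multiplies a matrix of full size by many vectors, and no further recursion is needed.

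\section{Preliminaries}\label{sec:prelim}

\subsection{Operation Counts and Rank}

We count the operations of arithmetic circuits over $\F$. Let $T(p,q,N)$ be the cost of multiplying a $p\times q$ matrix by a $q\times N$ matrix. Padding with zeros shows that it is monotone in each argument. We write $[m]=\{1,\dots,m\}$, and $\star$ for the entrywise product of vectors.

The statement $R(\langle n,n,n\rangle)\le t$ means that there are $X,Y\in\F^{t\times n^2}$ and $Z\in\F^{n^2\times t}$ with $AB=Z(XA\star YB)$ for all $n\times n$ matrices $A,B$, where matrices are read as vectors of length $n^2$. After reordering coordinates, $X^{\otimes k},Y^{\otimes k},Z^{\otimes k}$ satisfy the same identity for $n^k\times n^k$ matrices. Over every field $t\ge2n^2-1$~\cite{AS81}, so $n^2/t\le4/7$ when $n\ge2$.

We also use the standard estimates $\sum_{i\le h}\binom Pi\le(eP/h)^h$ for $1\le h\le P$, and
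\begin{equation}\label{eq:stirling}
\sqrt{2\pi m}\,(m/e)^m\le m!\le e\sqrt m\,(m/e)^m\qquad(m\ge1).
\end{equation}

\subsection{Applying Kronecker Powers}

\begin{lemma}[Yates~\cite{Yat37}]\label{lem:yates}
Let $G$ be a $p\times q$ matrix. One can apply $G^{\otimes k}$ to a vector in $k$ rounds, where round $i$ multiplies $G$ by a matrix with $p^{i-1}q^{k-i}$ columns. In particular, if $p,q\le r$ and $G$ has at most $\ell r$ nonzero entries, all equal to $\pm1$, then $\ell k r^k$ operations suffice.
\end{lemma}

\begin{proof}
Apply $I_{p^{i-1}}\otimes G\otimes I_{q^{k-i}}$ for $i=1,\dots,k$ in turn. In the special case, each round has at most $r^{k-1}$ columns, and each column costs at most $\ell r$ additions and subtractions.
\end{proof}

\section{A Small Leading Constant via Rectangular Products}

\subsection{Reducing to Rectangular Products}

The first step is the reduction of~\cite[Lemma~6.1]{AY24}, which we reprove.

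\begin{lemma}\label{lem:reduction}
Let $n\ge2$, $s=n^2$ and $R(\langle n,n,n\rangle)\le t$. Suppose that $T(t,s,N)$ and $T(s,t,N)$ are at most $\gamma N$ for all $N\ge s^{k-1}$. Then $T(n^k)\le t^k+7\gamma t^{k-1}$.
\end{lemma}

\begin{proof}
The entrywise product costs $t^k$. Apply each of $X^{\otimes k},Y^{\otimes k},Z^{\otimes k}$ by Lemma~\ref{lem:yates}. In each case the rounds have $t^is^{k-1-i}$ columns, for $0\le i<k$. These numbers are at least $s^{k-1}$, and their sum is at most $t^{k-1}/(1-s/t)\le\frac73t^{k-1}$.
\end{proof}

The rectangular bound we need is the following. It is proved in Section~\ref{sec:proofrect}.

\begin{theorem}\label{thm:rect}
Let $c\ge5$ and $h\ge1$ be integers, and put $t_0=(c2^c)^{ch}$ and $s_0=2^{c(c-4)h}$. There is a positive integer $N_0\le2^{c4^ch}$ such that, over every field,
\[
T(t_0,s_0,N_0),\ T(s_0,t_0,N_0)\ \le\ 30\cdot8^ch^2\cdot t_0N_0 .
\]
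\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=n^2$, and take the least $h\ge1$ with $s_0\ge s$. Then $h\le\log s$, so $N_0\le s^{c4^c}\le s^{k-1}$. The minimality of $h$ also gives
\[
t_0=(c2^c)^c\cdot\bigl(2^{c(c-4)(h-1)}\bigr)^{\theta(c)}\le4^{c^2}s^{\theta(c)} .
\]
Let $N\ge s^{k-1}$. Padding with zeros as needed, enlarge the dimension $s$ to $s_0$, cut the dimension $t$ into $\lceil t/t_0\rceil$ blocks, and cut the dimension $N$ into $\lceil N/N_0\rceil\le2N/N_0$ blocks. By Theorem~\ref{thm:rect}, the block products cost at most $60\cdot8^ch^2(t+t_0)N$ in total. For $T(s,t,N)$ we must also add up the partial results, which takes at most $(t/t_0)sN\le tN$ operations. So Lemma~\ref{lem:reduction} applies with $\gamma=O(8^c\log^2n)(t+t_0)$.
\end{proof}

\subsection{The Identity}

For the rest of this section, fix $c$ and $h$ as in Theorem~\ref{thm:rect}, and set
\[
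b=2^c,\qquad a=cb,\qquad r=(a+1)b,\qquad P=(a+1)h .
\]
Thus $t_0=a^{ch}$ and $s_0=b^{(c-4)h}$. Since $c\ge5$, we have
\begin{equation}\label{eq:ab}
3(a+1)\le b^2 .
\end{equation}

We define a bilinear map $\Phi$ on two groups of variables. The \emph{coefficient letters} are $\beta$ and $\alpha_{ij}$ for $i\in[a]$, $j\in[b]$. The \emph{input letters} are $x_j$ for $j\in[b]$ and $u_{ij}$ for $i\in[a]$, $j\in[b-1]$. Let $u_{ib}$ abbreviate $-\sum_{j<b}u_{ij}$, so that $\sum_{j\in[b]}u_{ij}=0$. Form the $r$ products
\[
m_{0j}=\beta x_j,\qquad m_{ij}=(\beta+\alpha_{ij})(x_j+u_{ij})\qquad(i\in[a],\ j\in[b]).
\]
The outputs of $\Phi$, named by the \emph{output letters}, are
\begin{equation}\label{eq:identity}
\begin{aligned}
y_i&=\sum_{j\in[b]}(m_{ij}-m_{0j})&&=\sum_{j\in[b]}\alpha_{ij}x_j+\sum_{j\in[b]}\alpha_{ij}u_{ij}&&\quad(i\in[a]),\\
z_j&=m_{0j}&&=\beta x_j&&\quad(j\in[b]),\\
w_{ij}&=m_{ij}-m_{0j}&&=\beta u_{ij}+\alpha_{ij}(x_j+u_{ij})&&\quad(i\in[a],\ j\in[b-1]).
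\end{aligned}
\end{equation}
In each line the first term on the right is the one we want, and the rest is error. There are $a+b+a(b-1)=r$ outputs, exactly as many as products.

In matrix form, $\Phi(f,g)=G_3(G_1f\star G_2g)$, where $f$ lists the coefficients and $g$ the inputs. The three matrices have entries in $\{0,\pm1\}$ and at most $r$ rows and columns. Their numbers of nonzero entries are, in order,
\[
b+2ab\le2r,\qquad b+2a(b-1)+ab\le3r,\qquad 2ab+b+2a(b-1)\le4r .
\]
By Lemma~\ref{lem:yates}, the map
\[
\Phi^{\otimes P}(f,g)=G_3^{\otimes P}\bigl(G_1^{\otimes P}f\star G_2^{\otimes P}g\bigr)
\]
can be evaluated in $9Pr^P+r^P\le10Pr^P$ operations.

Here $f$, $g$ and the result are indexed by words of length $P$ in the coefficient, input and output letters respectively. To expand the entry at an output word, choose at each position one monomial from the expression~\eqref{eq:identity} for the letter there. The chosen monomials spell a coefficient word $\lambda$ and an input word $\mu$. They contribute $f[\lambda]g[\mu]$ times the product of their signs, and the entry is the sum over all choices.

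\subsection{Removing the Error Terms}

A \emph{template} is a word of length $P$ that consists, in any order, of $ch$ blanks, $h$ letters of the form $z_j$, and $(a-c)h$ letters of the form $w_{ij}$. Let $\tau$ be a template whose blanks form the set $S\subseteq[P]$. For $I\in[a]^S$ and $J\in[b]^S$ we define three words.
\begin{itemize}
\item $\out(\tau,I)$ is $\tau$ with $y_{I_p}$ written in each blank $p\in S$.
\item $\inp(\tau,J)$ is $\tau$ with $x_{J_p}$ written in each blank $p\in S$, each $z_j$ replaced by $x_j$, and each $w_{ij}$ replaced by $u_{ij}$.
\item $\coef(S,I,J)$ has $\alpha_{I_pJ_p}$ at each $p\in S$ and $\beta$ elsewhere.
\end{itemize}

\begin{lemma}\label{lem:noerror}
Suppose that $f$ is supported on words with exactly $ch$ letters $\alpha$, and $g$ on words with exactly $(a-c)h$ letters $u$. Then for every template $\tau$ with blank set $S$, and every $I\in[a]^S$,
\[
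\Phi^{\otimes P}(f,g)[\out(\tau,I)]=\sum_{J\in[b]^S}f[\coef(S,I,J)]\cdot g[\inp(\tau,J)] .
\]
\end{lemma}

\begin{proof}
Consider a choice of monomials with a nonzero contribution. Every monomial of $y_i$ contains an $\alpha$, so the positions in $S$ use up all $ch$ letters $\alpha$. Every other position therefore uses $\beta$, which forces the monomial $\beta x_j$ at a letter $z_j$ and $\beta u_{ij}$ at a letter $w_{ij}$. The latter positions use up all $(a-c)h$ letters $u$. So at each $p\in S$ the monomial is $\alpha_{I_pJ_p}x_{J_p}$ for some $J_p\in[b]$. These choices give exactly the terms of the stated sum.
\end{proof}

\subsection{Separating the Inputs}

By Lemma~\ref{lem:noerror}, each template computes a matrix--vector product. Different templates may read the same entry of $g$. We prevent this by allowing only some of the strings $J$.

\begin{lemma}\label{lem:greedy}
One can choose a set $\cJ_S\subseteq[b]^S$ of size $s_0$ for each $S\subseteq[P]$ of size $ch$, with the following property. The words $\inp(\tau,J)$ are all distinct, as $\tau$ ranges over the templates and $J$ ranges over $\cJ_S$ for the blank set $S$ of $\tau$.
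\end{lemma}

\begin{proof}
Say that $(S,J)$ and $(S',J')$ \emph{clash} if $|S'\setminus S|\le h$ and $J,J'$ agree on $S\cap S'$. The relation is symmetric because $|S|=|S'|$, and every pair clashes with itself.

Suppose that $\inp(\tau,J)=\inp(\tau',J')$, and let $S,S'$ be the blank sets. This word has exactly $ch+h$ letters $x$, and their positions include $S\cup S'$. Hence $(S,J)$ and $(S',J')$ clash. Moreover, if $S=S'$ then $\tau=\tau'$, since the template can be read from the positions outside $S$. It therefore suffices to choose the pairs $(S,J)$ so that no two different ones clash.

Choose them one at a time, and suppose that some $\cJ_S$ still has fewer than $s_0$ strings. A set $S'$ is determined by $S'\cap S$ and $S'\setminus S$. So, by~\eqref{eq:ab}, the number of sets $S'$ with $|S'\setminus S|\le h$, including $S$ itself, is at most
\[
2^{ch}\,(eP/h)^h=b^h\,\bigl(e(a+1)\bigr)^h\le b^{3h}.
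\]
Fewer than $s_0b^{3h}$ pairs $(S',J')$ with such an $S'$ have been chosen so far. Each clashes with $(S,J)$ for $b^{|S\setminus S'|}\le b^h$ strings $J$. In all, fewer than $s_0b^{4h}=b^{ch}$ strings are excluded, so some $J\in[b]^S$ can be added to $\cJ_S$.
\end{proof}

These sets depend only on $c$ and $h$. They determine the wiring of the circuit and cost no field operations.

\subsection{Proof of Theorem~\ref{thm:rect}}\label{sec:proofrect}

\begin{proof}
Let $N_0$ be the number of templates. We are given $A\in\F^{t_0\times s_0}$ and $B\in\F^{s_0\times N_0}$, and we index the columns of $B$ by templates.

\emph{The algorithm.} For each $S$, fix bijections $\rho_S:[a]^S\to[t_0]$ and $\sigma_S:\cJ_S\to[s_0]$. For every template $\tau$ with blank set $S$, every $I\in[a]^S$ and every $J\in\cJ_S$, set
\[
f[\coef(S,I,J)]=A[\rho_S(I),\sigma_S(J)],\qquad g[\inp(\tau,J)]=B[\sigma_S(J),\tau],
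\]
and set all other entries of $f$ and $g$ to zero. The first assignment is consistent because the word $\coef(S,I,J)$ determines $S$, $I$ and $J$. The second is consistent by Lemma~\ref{lem:greedy}. Lemma~\ref{lem:noerror} applies, and its terms with $J\notin\cJ_S$ vanish because $f$ is zero there. Hence
\[
\Phi^{\otimes P}(f,g)[\out(\tau,I)]=\sum_{J\in\cJ_S}A[\rho_S(I),\sigma_S(J)]\cdot B[\sigma_S(J),\tau]=(AB)[\rho_S(I),\tau].
\]
Every entry of $AB$ appears, so $T(t_0,s_0,N_0)\le10Pr^P$.

\emph{The transposed shape.} For fixed $A$, we have written the linear map $B\mapsto AB$ as the submatrix of
\[
G_3^{\otimes P}\cdot\operatorname{diag}\bigl(G_1^{\otimes P}f\bigr)\cdot G_2^{\otimes P}
\]
on the distinct rows $\out(\tau,I)$ and the distinct columns $\inp(\tau,J)$. The transposed map sends $C\in\F^{t_0\times N_0}$ to $A^\top C$, and it is a submatrix of $(G_2^\top)^{\otimes P}\cdot\operatorname{diag}(G_1^{\otimes P}f)\cdot(G_3^\top)^{\otimes P}$. Transposing does not change the number of nonzero entries, so Lemma~\ref{lem:yates} gives $T(s_0,t_0,N_0)\le10Pr^P$ as well.

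\emph{The count.} The $t_0N_0$ words $\out(\tau,I)$ are exactly the output words with $ch$ letters $y$, $h$ letters $z$ and $(a-c)h$ letters $w$. There are $r^P$ output words in all, so~\eqref{eq:ab} gives
\[
N_0\le r^P\le b^{3(a+1)h}\le b^{b^2h}=2^{c4^ch}.
\]
A uniformly random output letter is a $y$, a $z$ or a $w$ with respective probabilities
\[
\frac ar=\frac{ch}P,\qquad\frac br=\frac hP,\qquad\frac{a(b-1)}r=\frac{(a-c)h}P .
\]
Thus the counts $(P_1,P_2,P_3)=(ch,h,(a-c)h)$ are the expected ones. By~\eqref{eq:stirling} and $P_3\le P$,
\[
\frac{t_0N_0}{r^P}=\frac{P!}{P_1!\,P_2!\,P_3!}\prod_{i=1}^3\Bigl(\frac{P_i}P\Bigr)^{P_i}\ge\frac{\sqrt{2\pi P}}{e^3\sqrt{P_1P_2P_3}}\ge\frac1{9h\sqrt c}.
\]
Using~\eqref{eq:ab} once more, and $\sqrt c\le b$, we conclude that $10Pr^P\le90(a+1)\sqrt c\,h^2t_0N_0\le30\cdot8^ch^2t_0N_0$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Choosing the Parameter}

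\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), fix $c\ge5$ with $2\theta(c)\le2+\delta$. Then $n^{2\theta(c)}\le t$, and Theorem~\ref{thm:main} gives the claim.

For (ii), take $c=\max\{5,\lceil(\log n)^{1/3}\rceil\}$. We have $\log n\le c^3$, $\theta(c)-1=O((\log c)/c)$ and $t\ge n^2$. Hence $n^{2\theta(c)}\le2^{O(c^2\log c)}\,t$, and Theorem~\ref{thm:main} gives $T(n^k)\le2^{O(c^2\log c)}\,t^k$. Finally, $c^2\log c=O((\log n)^{2/3+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AY}]
As explained in Section~\ref{sec:recover}, we have $t\ge n^{2+\delta}$ for a constant $\delta>0$; by~\eqref{eq:omega}, $\delta=\omega-2$ works for all $n$ and $t$. Let $K$ be as in Corollary~\ref{cor:main}(i). If $k\ge K$, the leading constant is at most $K\log^2n\le n^{O(1/(\log n)^{1/3-\varepsilon})}$. If $k<K$, then the hypothesis $k\ge\Omega((\log n)^\varepsilon)$ bounds $n$ by a constant. In that case Lemma~\ref{lem:reduction}, with the schoolbook value $\gamma=2n^2t$, gives $T(n^k)\le15n^2t^k=O(t^k)$.
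\end{proof}

\subsection{Matrices of Arbitrary Size}

Fix a field, and use~\eqref{eq:omega} to take $K$ as in Corollary~\ref{cor:main}(i) with $\delta=\omega-2$. Put $E(n)=\max_{m\le n^K}T(m)/m^\omega$. Since $T(m)\le m^{\omega+o(1)}$, we have $E(n)\le n^{o(1)}$.

\begin{corollary}
If $n\ge2$ and $R(\langle n,n,n\rangle)\le t$, then $T(M)\le8\bigl(E(n)+K\log^2n\bigr)\cdot M^{\log_nt}$ for every $M\ge1$.
\end{corollary}

\begin{proof}
We may assume $t\le n^3$, so that $2\le\omega\le\log_nt\le3$. For $M\le n^K$ the claim follows from the definition of $E(n)$. Otherwise let $k=\lfloor\log_nM\rfloor\ge K$ and $m=\lceil M/n^k\rceil\le n$, so that $M\le n^km\le2M$. Run the algorithm of Corollary~\ref{cor:main}(i) on $m\times m$ blocks. Its linear maps are applied separately at each of the $m^2$ positions within a block, and its $t^k$ products become block products. Therefore
\[
T(M)\le t^k\bigl(T(m)+K\log^2n\cdot m^2\bigr)\le\bigl(E(n)+K\log^2n\bigr)(2M)^{\log_nt}.\qedhere
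\]
\end{proof}

\end{document}
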